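\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}

\title{Domains of attraction for long-range\\ last-passage percolation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join each pair of integers $i<j$ by a directed edge with probability $p\in(0,1]$, give the edges i.i.d.\ weights distributed as $v>0$, and let $w_{0,n}$ be the weight of the heaviest path from $0$ to $n$. We find all the weight distributions for which $w_{0,n}$, centred and scaled, has a non-degenerate limit. The limit is Gaussian if and only if $\EE[(v\wedge x)^3]$ is slowly varying. Otherwise a limit exists if and only if the tail of $v$ is regularly varying with index $s\in(0,3)$. It is stable with index $s-1$ when $2\le s<3$, and it is the continuous passage time of Foss, Martin and Schmidt when $s<2$. We also show that $w_{0,n}$ obeys a weak law of large numbers if and only if $\EE[(v\wedge x)^2]$ is slowly varying, and we give the exact growth rate when the variance is infinite. This answers the question of those authors about the critical case $s=2$. For example, if $\PP(v>x)=x^{-2}$ then $w_{0,n}\sim n\sqrt{2p\log n}$ in probability, with $1$-stable fluctuations of order $n/\sqrt{\log n}$.

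\smallskip\noindent
{\scshape Mathematics Subject Classification: 60K35, 60F05, 05C80}
\end{abstract}

\section{Introduction}

Let $G$ be the random directed graph on $\ZZ$ whose edges $(i,j)$, $i<j$, are present independently with probability $p\in(0,1]$. Every pair $i<j$ has a weight $v_{i,j}$. The weights are independent of $G$, and are i.i.d.\ copies of a non-constant random variable $v>0$ with distribution function $F$. The \emph{passage time} $w_{i,j}$ is the largest total weight of a path in $G$ from $i$ to $j$. It equals $-\infty$ if there is no such path, and $w_{i,i}=0$. Our subject is the limiting distribution of $w_{0,n}$.

The model with constant weights was analysed in \cite{FK03,DFK}. Random weights were treated by Foss, Martin and Schmidt \cite{FMS}. As in that paper, we say that the tail of $v$ is \emph{regularly varying with index $s$} if $(1-F(tx))/(1-F(x))\to t^{-s}$ as $x\to\infty$, for all $t>0$. We shall use the following results from Section 2 of \cite{FMS}.
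\begin{itemize}
\item[(F1)] If $\EE[v^2]<\infty$, then $w_{0,n}/n\to C$ a.s.\ for a constant $C\in(0,\infty)$.
\item[(F2)] If $\EE[v^3]<\infty$, then $(w_{0,n}-Cn)/\sqrt n$ has a Gaussian limit, and the corresponding functional limit theorem holds.
\item[(F3)] If the tail is regularly varying with index $s\in(0,2)$, then $w_{0,n}/b_n$ converges in distribution for a sequence $b_n=n^{2/s+o(1)}$. The limit is the passage time of a continuous model on $[0,1]$; it is a.s.\ finite, and unbounded.
\end{itemize}
Later work includes an extension to vertex weights \cite{FK18} and local limit theorems under an exponential moment \cite{KLMF}; see the survey \cite{FKMR}. As far as we know, no limit law has been obtained for any distribution lying between (F2) and (F3). For $2<s<3$ it is shown in \cite{FMS} that the fluctuations exceed $n^\beta$ for all $\beta<1/(s-1)$. For $s=2$ with infinite variance, the growth rate is placed there between $n$ and $n^{1+\eps}$, and the scaling and limiting distribution are left as an open problem.

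We fill in this range, and we prove that no other distribution has a limit law. The mechanism is as follows. If passage times grow at rate $c$ per unit length, then a long edge $(i,j)$ should improve the optimal path by about $(v_{i,j}-c(j-i))_+$. The sum of these gains appears in \cite{FMS} as an upper bound. We show that when $\EE[v^3]=\infty$ and $\EE[(v\wedge x)^2]$ is slowly varying, it accounts for all of the fluctuations. To do so we apply the Efron--Stein inequality to the \emph{difference} between the passage time and the sum of the gains. This argument needs no renewal points, which matters because the renewal set of \cite{FMS} is empty when $\EE[v^2]=\infty$. In that case the rate $c$ depends on $n$, and we compute it asymptotically.

Two recent lines of work on other models are close to ours. Chatterjee and Dey \cite{CD} prove Gaussian and stable limits for long-range \emph{first}-passage percolation on $\ZZ$ in its linear regime, away from the boundary exponents. Their stable limit also comes from single long edges, but their proof goes through regeneration. For last-passage percolation on $\ZZ^2$, tails of index below $2$ were treated by Hambly and Martin \cite{HM}. For the inverse-square tail on $\ZZ^2$, Ganguly, Ginsburg and Nam \cite{GGN} gave a multi-scale lower bound, and Baslingker, Spivak and Vir\'ag \cite{BSV} showed that the mean has order $n(\log n)^{3/4}$. Our lower bound in the critical case shares with these papers the idea of giving priority to the larger scales.

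Section 2 states the results. Section 3 contains the proofs for the case in which $\EE[(v\wedge x)^2]$ is slowly varying. Section 4 shows that in the opposite case there is no law of large numbers, and that (F3) is the only limit theorem.

\section{Main results}

Our main theorem describes all the domains of attraction of the model.

\begin{theorem}\label{main}
Let $p\in(0,1]$. There exist $a_n\in\mathbb{R}$ and $b_n>0$ such that $(w_{0,n}-a_n)/b_n$ converges in distribution to a non-degenerate real random variable if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\EE[(v\wedge x)^3]$ is slowly varying as $x\to\infty$;
\item[(b)] the tail of $v$ is regularly varying with index $s\in[2,3)$;
\item[(c)] the tail of $v$ is regularly varying with index $s\in(0,2)$.
\end{itemize}
Up to an affine map, the limit is Gaussian in case (a), spectrally positive stable with index $s-1$ in case (b), and the limit in (F3) in case (c). The choice $b_n=\sqrt n$ is possible if and only if $\EE[v^3]<\infty$.
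\end{theorem}

The convergence in case (c), and in case (a) when $\EE[v^3]<\infty$, is quoted from \cite{FMS}. We now describe the other cases in detail. For $x\ge0$ put
\begin{gather*}
T(x)=p(1-F(x)),\qquad L(x)=2\int_0^x yT(y)\,dy=p\,\EE[(v\wedge x)^2],\\
M(x)=\int_0^x y^2T(y)\,dy=\frac p3\,\EE[(v\wedge x)^3].
\end{gather*}
We also use the passage time with free endpoints,
\[
W_{x,y}=\max_{x\le i\le j\le y}w_{i,j}\ge0,
\]
with $W_{x,y}=0$ if $y<x$. When $p=1$ and $x\le y$ it equals $w_{x,y}$. For a L\'evy process $X$ we write
\[
\frac{w_{0,[nt]}-a_nt}{b_n}\Rightarrow X(t)
\]
to mean two things. The finite-dimensional distributions on $[0,1]$ converge; and, with $W$ in place of $w$, the processes converge in the Skorokhod $J_1$ topology on $D[0,1]$.

\subsection{Weights with finite second moment}

\begin{theorem}\label{finite}
Suppose that $\EE[v^3]=\infty$.
\begin{itemize}
\item[(i)] Let $M$ be slowly varying, and let $b_n\to\infty$ satisfy $b_n^2\sim nM(b_n)/C$. Then $(w_{0,[nt]}-Cnt)/b_n\Rightarrow X(t)$, where $X$ is a standard Brownian motion. The functional convergence also holds for the positive part of $w_{0,[nt]}$.
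\item[(ii)] Let the tail of $v$ be regularly varying with index $s\in(2,3)$, and let $b_n\to\infty$ satisfy $nb_nT(b_n)\to C$. Then $(w_{0,[nt]}-Cnt)/b_n\Rightarrow X(t)$, where
\[
\log\EE e^{i\lambda X(1)}=\int_0^\infty(e^{i\lambda y}-1-i\lambda y)\,y^{-s}\,dy .
\]
\end{itemize}
\end{theorem}

\subsection{Weights with a critical tail}

The dividing line for the law of large numbers is the condition
\begin{equation}\tag{S}\label{S}
L\text{ is slowly varying at infinity.}
\end{equation}
It holds if $\EE[v^2]<\infty$, and also if the tail is regularly varying with index $2$. Under \eqref{S} define
\[
c(x)=\begin{cases}C&\text{if }\EE[v^2]<\infty,\\ \sqrt{L(x)}&\text{if }\EE[v^2]=\infty.\end{cases}
\]
For large real $t$, let $u_t$ be the positive solution of $u_t=t\,c(u_t)$, and put $c_t=u_t/t=c(u_t)$.

\begin{theorem}\label{LLN}
There exist $a_n>0$ such that $w_{0,n}/a_n\to1$ in probability if and only if \eqref{S} holds, and then we may take $a_n=u_n$. Thus, under \eqref{S} with $\EE[v^2]=\infty$, the growth rate is the solution of
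\[
u_n^2=p\,n^2\,\EE[(v\wedge u_n)^2].
\]
\end{theorem}

Let $C_B$ be the constant in (F1) for the truncated weights $v\wedge B$. In the next theorem the variance may be finite or infinite.

\begin{theorem}\label{critical}
Let the tail of $v$ be regularly varying with index $2$, and let $b_n\to\infty$ satisfy $nb_nT(b_n)\sim c_n$. Then $(w_{0,[nt]}-C_{b_n}nt)/b_n\Rightarrow X(t)$, where
\[
\log\EE e^{i\lambda X(1)}=\int_0^\infty(e^{i\lambda y}-1-i\lambda y\one_{\{y\le1\}})\,y^{-2}\,dy .
\]
\end{theorem}

\begin{example}
Let $\PP(v>x)=x^{-s}$ for $x\ge1$. The fluctuations have size
\[
b_n=\sqrt{\frac{pn\log n}{2C}}\quad(s=3),\qquad
b_n=\Big(\frac{pn}{C}\Big)^{\frac1{s-1}}\quad(2<s<3),\qquad
b_n=n\sqrt{\frac{p}{2\log n}}\quad(s=2).
\]
For $s=2$ we have $u_n\sim n\sqrt{2p\log n}$, and the convergence in Theorem \ref{LLN} is not almost sure. Indeed, for fixed $J$, the events that some edge $(i,n)$ with $i\ge n/2$ is present and heavier than $Ju_n$ are independent, with probabilities of order $1/(n\log n)$. Since $0$ is a.s.\ connected to all large $i$, we get $\limsup w_{0,n}/u_n=\infty$ a.s.
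\end{example}

\begin{remark}
The constant $C_{b_n}$ plays the role of the truncated mean in the classical $1$-stable limit theorem. Theorems \ref{LLN} and \ref{critical} give $C_{b_n}\sim c_n$. We do not obtain a more precise expansion.
\end{remark}

\section{Proofs for the model with $L$ slowly varying}

Below, $K$ is a finite constant which may change from line to line. We use Potter's bounds, Karamata's theorem and the monotone density theorem \cite[Sections 1.5 and 1.7]{BGT}, and the inequalities of Hoeffding, Harris and Efron--Stein \cite[Chapters 2 and 3]{BLM}.

\subsection{Truncation and connectivity}\label{connect}

This subsection makes no assumption on $F$. Any pair $e=(x,y)$ with $x<y$ is called an edge. Its length is $|e|=y-x$, and it \emph{straddles} $z$ if $x<z<y$. Put $\xi_e=v_e$ if $e$ is present and $\xi_e=-\infty$ otherwise. A generic copy $\xi$ satisfies $\PP(\xi>x)=T(x)$. A superscript $B\in(0,\infty]$ means that the weights are replaced by $\xi^B_e=\xi_e\wedge B$.

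Let $w^-_e$ be the largest weight of a path with at least two edges between the endpoints of $e$. It is independent of $\xi_e$. Put
\[
Q_k(x)=\PP(w^-_{0,k}\le x).
\]
Call $e$ \emph{$B$-efficient} if it is present and $w^-_e\le\xi^B_e$. For a path with at least two edges, the truncated weight either equals the weight or exceeds $B$. Hence every edge of a path that maximizes the truncated weight, with fixed or free endpoints, is $B$-efficient.

Put $q=1-p^2$. Given two vertices and $r$ vertices between them, a two-edge path through one of these $r$ vertices exists with probability $1-q^r$. Let $r_n=\lceil\log^2n\rceil$, and let $\cG_n$ be the event that any two vertices of $[-n,2n]$ at distance at least $r_n$ are joined by a path. Then $\PP(\cG_n)\to1$, and on $\cG_n$ we have $w_{0,n}\le W_{0,n}\le w_{-r_n,n+r_n}$. So (F1) holds in probability for $W_{0,n}$, and $\EE W^B_{0,n}/n\to C_B$ for $B<\infty$.

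\begin{lemma}\label{chain}
Let $\ell\ge0$, $r,m\ge1$, $d=\ell+r+1$ and $k>md$ be integers. There are independent variables $U_1,I_1,\dots,U_m,I_m$, with $U_i$ distributed as $W^B_{0,\ell}$ and $I_i$ Bernoulli with mean $1-q^r$, such that the following holds. With probability at least $1-q^{k-md-1}$, some path from $0$ to $k$ with at least two edges has truncated weight at least $\sum_iI_iU_i$.
\end{lemma}

\begin{proof}
Split the vertices $(i-1)d+1,\dots,id$ into a \emph{gap} of $r$ vertices followed by a \emph{block} of $\ell+1$ vertices. Reveal the edges inside the blocks, and choose an optimal path in block $i$, with truncated weight $U_i$. Now start from $0$ and treat the blocks in order. Put $I_i=1$ if the current endpoint is joined to the start of the $i$th chosen path by two edges through gap $i$. In that case append these two edges and the chosen path. The edges inspected at step $i$ have not been inspected before. Finally, connect to $k$ through one of the vertices of $(md,k)$.
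\end{proof}

Taking $k=md+\lceil\sqrt m\rceil$ and $m\to\infty$ gives, for $B<\infty$,
\begin{equation}\label{super}
(1-q^r)\,\EE W^B_{0,\ell}\le(\ell+r+1)\,C_B .
\end{equation}

\subsection{Proof of the law of large numbers}

Let $\theta(x)=x^2T(x)/L(x)\in[0,1]$. We have $xL'(x)/L(x)=2\theta(x)$ almost everywhere, and $L(x)-L(x/2)\ge\frac34x^2T(x)$. Therefore
\begin{equation}\label{theta}
\eqref{S}\text{ holds if and only if }\theta(x)\to0 .
\end{equation}
Assume \eqref{S} for the rest of Section 3. Then $c(x)$ and $c_t$ are non-decreasing and slowly varying, $c_{x/c(x)}=c(x)$, and $\EE[v^a]<\infty$ for $0<a<2$. By \eqref{theta} and Karamata's theorem,
\begin{equation}\label{small}
T(x)=o\big(c(x)^2/x^2\big),\qquad M(x)=o\big(xc(x)^2\big),\qquad
H(x):=\int_x^\infty T(y)\,dy=o\big(c(x)^2/x\big).
\end{equation}

\begin{lemma}\label{greedy}
For every $J>1$, $\ \liminf_{\ell\to\infty}\EE[W_{0,\ell}\wedge Ju_\ell]/u_\ell\ge(1-1/J)^3$.
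\end{lemma}

\begin{proof}
For finite variance this follows from (F1), so let $\EE[v^2]=\infty$. Then $c_t\to\infty$ and $t^2T(u_t)=\theta(u_t)\to0$. Differentiating $u_t^2=t^2L(u_t)$ gives $d\log c_t/d\log t=\theta(u_t)/(1-\theta(u_t))$ almost everywhere. Hence, for large $a<b$ and as $k\to\infty$,
\begin{equation}\label{ode}
\int_a^b tT(u_t)\,dt\le\log(c_b/c_a),\qquad u_{k+1}-u_k\sim c_k .
\end{equation}
Let $h=\lfloor\ell/J\rfloor$, and let $k_0$ be the least $k$ with $c_k\ge c_h/J$. Then $k_0\to\infty$ and $c_{k_0}\sim c_h/J$. Call $e\subset[0,\ell]$ a \emph{candidate} if $k_0\le|e|\le h$ and $u_{|e|}<\xi_e\le Ju_{|e|}$. A candidate $(x,y)$ of length $k$ is \emph{retained} if
\begin{itemize}
\item[(1)] no other candidate of length at least $k$ meets $[x-k,y+k]$, and
\item[(2)] there is a path from $y$ to every $z\ge y+k_0$.
\end{itemize}
By (1), any two retained edges are more than $k_0$ apart. By (2), they all lie on one path. Their total weight is at most $Jc_\ell\ell=Ju_\ell$, so it is a lower bound for $W_{0,\ell}\wedge Ju_\ell$.

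Conditions (1) and (2) do not involve $\xi_{x,y}$. There are $j+3k+1$ edges of length $j$ meeting $[x-k,y+k]$. By \eqref{ode} and $T(u_j)=o(j^{-2})$,
\[
\sum_{j=k}^h(j+3k+1)T(u_j)\le\frac{k}{k-1}\log\frac{c_h}{c_{k-1}}+o(1)=\log\frac{c_h}{c_k}+o(1),
\]
uniformly for $k_0\le k\le h$. So (1) has probability at least $(1-o(1))c_k/c_h$. Condition (2) fails with probability at most $\sum_{j\ge k_0}q^{j-1}=o(1)$. Since $c_k/c_h\ge1/J$, the expected weight of the retained edges is at least
\[
(1-o(1))\,\frac{\ell-h}{c_h}\sum_{k=k_0}^hc_k\,\EE[\xi;\,u_k<\xi\le Ju_k].
\]
If $Ju_{k_0}<x\le u_h$, the integers $k$ with $x/J\le u_k<x$ lie in $[k_0,h]$. By \eqref{ode} the corresponding $c_k$ add up to $(1-1/J+o(1))x$. So the last sum is at least $1-1/J+o(1)$ times
\[
\EE[\xi^2;\,Ju_{k_0}<\xi\le u_h]=L(u_h)-L(Ju_{k_0})+o(L(u_h))=(1-J^{-2}+o(1))\,c_h^2 .
\]
The result follows because $c_h\sim c_\ell$.
\end{proof}

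\begin{proposition}\label{lower}
For every $\eps\in(0,1)$ and all sufficiently large $t$,
\[
\PP\big(w^-_{0,k}\le(1-\eps)c_tk\big)\le e^{-k/(\eps t)}\qquad\text{for all }k\ge t .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{chain} with $B=\infty$, $\ell=\lfloor\delta t\rfloor$, $r=\lceil\sqrt\ell\rceil$ and $m=\lfloor(1-\eps/4)k/d\rfloor$. If $\delta$ is small and $t$ is large, then $m\ge(1-\eps/3)k/\ell$. By Lemma \ref{greedy} there is $J=J(\eps)$ such that, for large $t$, the variables $I_i(U_i\wedge Ju_\ell)/u_\ell\in[0,J]$ have mean at least $1-\eps/4$. If their sum is at least $(1-\eps/2)m$, then $\sum_iI_iU_i>(1-\eps)c_tk$, because $c_\ell\sim c_t$. By Hoeffding's inequality, the probability in question is at most
\[
\exp\Big(-\frac{\eps^2k}{16J^2\delta t}\Big)+q^{\eps k/4-1}.
\]
This has the required size if $\delta$ is small enough in terms of $\eps$, and $t$ is large.
\end{proof}

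We record some consequences. Taking $t=k$ and letting $\eps$ be arbitrarily small shows that
\begin{equation}\label{lowerP}
\PP\big(w^-_{0,k}\le(1-\eps)u_k\big)\to0\qquad\text{for every }\eps>0 .
\end{equation}
In the same way, taking $t=\delta x/c(x)$ gives, for fixed $\delta,\eps>0$ and $x\to\infty$,
\begin{equation}\label{LT1}
\sum_{k\ge\delta x/c(x)}\PP\big(w^-_{0,k}\le(1-\eps)c(x)k\big)=o\Big(\frac x{c(x)}\Big).
\end{equation}
In particular,
\begin{equation}\label{LT2}
\sum_{k\ge1}Q_k(x)\le(1+o(1))\frac x{c(x)},\qquad\sum_{k>2x/c(x)}Q_k(x)=o\Big(\frac x{c(x)}\Big).
\end{equation}
Finally, the choice $\eps=1/2$, $t=2x/c(x)$ gives $Q_k(x)\le e^{-2k/t}$ for $k\ge t$. As $Q_k$ is non-decreasing, it follows that
\begin{equation}\label{LT3}
\sum_kQ_k(x)^{1/2}\le K(1+x)\ \text{ for all }x\ge0,\qquad
\sum_kkQ_k(x)\le\frac{Kx^2}{c(x)^2}\ \text{ for large }x .
\end{equation}

\begin{proof}[Proof of Theorem \ref{LLN} (sufficiency)]
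We prove that
\begin{equation}\label{LLNW}
w_{0,n}/u_n\to1\ \text{ and }\ W_{0,n}/u_n\to1\ \text{ in probability},\qquad C_B\le(1+o(1))\,c(B).
\end{equation}
Only the case $\EE[v^2]=\infty$ needs an argument. If $W^B_{0,z}>W^B_{0,z-1}$, an optimal path in $[0,z]$ ends with an edge $(z-k,z)$. Replace this edge by the best path from $z-k$ to $z-1$, or delete it if there is no such path. This gives
\[
W^B_{0,z}-W^B_{0,z-1}\le\sum_{k\ge1}\big(\xi^B_{z-k,z}-(w^B_{z-k,z-1})_+\big)_+ .
\]
Take expectations, sum over $z$ and use \eqref{LT2}. As $B\to\infty$, uniformly in $n$,
\[
\frac{\EE W^B_{0,n}}n\le\int_0^BT(x)\Big(1+\sum_kQ_k(x)\Big)dx\le(1+o(1))\int_0^B\frac{xT(x)}{\sqrt{L(x)}}\,dx=(1+o(1))\sqrt{L(B)} .
\]
This proves the bound on $C_B$. Now let $B=u_n$. Then $\EE W^B_{0,n}\le(1+o(1))u_n$, and $\PP(W_{0,n}\ne W^B_{0,n})\le n^2T(u_n)\to0$. By \eqref{lowerP}, $W_{0,n}\ge w_{0,n}\ge(1-\eps)u_n$ with probability tending to $1$, for every $\eps>0$. These three facts imply \eqref{LLNW}.
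\end{proof}

\subsection{Approximation by a sum of independent gains}

In this subsection we assume also that $\EE[v^3]=\infty$. Define
\[
V(x)=M(x)+x^2H(x)=\int_0^\infty(y\wedge x)^2T(y)\,dy,\qquad N_n=\frac n{c_n},\qquad\rho_n(x)=\frac{N_nV(x)}{x^2}.
\]
Then $V(x)\to\infty$ and $N_n\to\infty$. The function $\rho_n$ decreases continuously from $N_nH(0)$ to $0$, and $\rho_n(Jx)\ge J^{-2}\rho_n(x)$ for $J\ge1$. Call a sequence $B=B_n$ \emph{admissible} if $\rho_n(B_n)$ is bounded away from $0$ and $\infty$. Admissible sequences tend to infinity, and their constant multiples are admissible. From now on we abbreviate $c_n$ to $c$, and limits are taken as $n\to\infty$.

\begin{lemma}\label{scales}
Let $B$ be admissible. Then
\begin{itemize}
\item[(i)] $c(B)\sim c$;
\item[(ii)] there is $x_*=x_*(n)\le B$ with $x_*\to\infty$, $c(x_*)\sim c$ and $x_*c^2=o(V(B))$;
\item[(iii)] for every $m$, we have $V(B)/c^m\to\infty$ and $B^2/(nc^m)\to\infty$.
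\end{itemize}
\end{lemma}

\begin{proof}
If $\EE[v^2]<\infty$, then (i) is trivial and we may take $x_*=B\wedge V(B)^{1/2}$ in (ii). Let $\EE[v^2]=\infty$. By \eqref{small}, $V(B)=o(BL(B))$. Admissibility then gives $B/L(B)=o(N_n)$. Since $N_n=u_n/L(u_n)$, this means that $B=o(u_n)$. For fixed $\delta>0$ and large $n$,
\[
0\le L(\delta u_n)-L(B)\le2\delta u_nH(B)\le2\delta u_n\rho_n(B)/N_n=2\delta\rho_n(B)L(u_n).
\]
As $L(\delta u_n)\sim L(u_n)$, letting $\delta\to0$ proves (i).

For (ii), fix $\delta<1/2$ and define $x_1<x_2<B$ by $L(x_1)=(1-2\delta)L(B)$ and $L(x_2)=(1-\delta)L(B)$. Then $x_1\to\infty$, and $x_2/x_1\to\infty$ by \eqref{S}. Also $V(B)\ge x_2\int_{x_2}^ByT(y)\,dy=\delta x_2L(B)/2$, so $x_1c^2=o(V(B))$. Take $x_*=x_1$, with $\delta$ tending to $0$ sufficiently slowly.

In both cases (iii) follows from (ii), since $x_*/c(x_*)^m\to\infty$ and $B^2$ has the same order as $nV(B)/c$.
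\end{proof}

Let $Y_z$, $Y'_z$ and $\Theta_z$ be the largest value of $\xi^B_e$ over the $B$-efficient edges that respectively end at $z$, start at $z$ and straddle $z$. An empty maximum is $0$. For admissible $B$ and fixed $\delta\in(0,1)$, \eqref{LT3} gives
\begin{align}
\PP(\Theta_z>\delta x)&\le\EE\Big[\sum_kkQ_k(\xi^B);\,\xi>\delta x\Big]\notag\\
&\le K\,\frac{L(B)-L(\delta x)+(\delta x)^2T(\delta x)}{c(\delta x)^2}\to0,\label{straddle}
\end{align}
uniformly for $x\in[x_*,B]$. Taking $x=B$ shows that $\EE\Theta_z=o(B)$.

The central estimate compares the passage time with the sum of gains
\[
S_k=\sum_{e\subset[0,k]}(\xi^B_e-c|e|)_+ .
\]

\begin{proposition}\label{ES}
If $B$ is admissible, then $\var(W^B_{0,n}-S_n)=o(B^2)$.
\end{proposition}

\begin{proof}
For $e=(y,z)\subset[0,n]$, let $W^{(e)}$ be the value of $W^B_{0,n}$ when $e$ is deleted. Let $A_y$ be the largest truncated weight of a path in $[0,y]$ ending at $y$, and let $A'_z$ be that of a path in $[z,n]$ starting at $z$. Single vertices count as paths. The variable $\Delta_e=W^{(e)}-A_y-A'_z$ does not depend on $\xi_e$, and
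\begin{equation}\label{Delta}
W^B_{0,n}=W^{(e)}+(\xi^B_e-\Delta_e)_+,\qquad\Delta_e\ge w^-_e\wedge B .
\end{equation}
The Efron--Stein inequality says that $\var f\le\sum_e\EE(f-f_e)^2$ whenever $f$ and $f_e$ are square-integrable functions of the independent edge variables and $f_e$ does not depend on $\xi_e$. We take $f=W^B_{0,n}-S_n$, and let $f_e$ be its value with $e$ deleted. Then
\begin{equation}\label{twosums}
\var f\le2\sum_e\EE(\Delta_e)_-^2+2\sum_e\EE\Big[\big(\xi^B_e-(\Delta_e)_+\big)_+-(\xi^B_e-c|e|)_+\Big]^2 .
\end{equation}
By admissibility, it is enough to show that both sums are $o(nV(B)/c)$.

\smallskip\noindent\textbf{The first sum.}
Let $R$ be the least $r\ge1$ such that every $i\le y-r$ is joined to $z$ by two edges through a vertex of $(i,y)$. Then $\PP(R>r)\le\sum_{j\ge r}q^{j-1}$. Take a path achieving $A_y$, and delete its edges that end in $(y-R,y]$. This costs at most $D=\sum_{0\le j<R}Y_{y-j}$. If any edges remain, they form a path that can be continued to $z$ without using $e$. Hence $\Delta_e\ge-D$. The mirror-image construction, which joins $y$ to the vertices on the right of $z$, gives $\Delta_e\ge-D'$, where $D'$ has the same law as $D$.

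The variables $D$, $D'$ and $w^-_e$ depend on disjoint sets of edges. By \eqref{Delta}, $\Delta_e<0$ is possible only if $w^-_e=-\infty$. Therefore, with $0^0=1$,
\[
\EE(\Delta_e)_-^2\le q^{|e|-1}\,\EE(D\wedge D')^2 .
\]
We have $D^2\le R\sum_{j<R}Y_{y-j}^2$. Bound $Y_{y-j}^2$ by the sum of $(v_g\wedge B)^2\one\{w^-_g\le v_g\wedge B\}$ over the edges $g$ ending at $y-j$. Condition on $v_g$, which is independent of $(R,w^-_g)$, and use the Cauchy--Schwarz inequality and \eqref{LT3}. This gives
\[
\EE D^2\le\sum_{j\ge0}\EE[R^2;R>j]^{1/2}\ \EE\Big[(v\wedge B)^2\sum_kQ_k(v\wedge B)^{1/2}\Big]\le KV(B).
\]
The same argument, starting from $D^{1/2}\le\sum_{j<R}Y_{y-j}^{1/2}$, gives $\EE D^{1/2}\le K\,\EE[v^{1/2}(1+v)]\le K$. By independence, with $t=V(B)^{2/5}$,
\[
\EE(D\wedge D')^2\le t^2+\PP(D'>t)\,\EE D^2\le KV(B)^{4/5}.
\]
So the first sum is $O(nV(B)^{4/5})$, which is enough by Lemma \ref{scales}(iii).

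\smallskip\noindent\textbf{The second sum.}
Since $\Delta_e$ is independent of $\xi_e$, this sum is at most $np\,\EE\psi(v\wedge B)$, where for $0<x\le B$
\[
\psi(x)=\max_{0\le y<n}\ \sum_{e=(y,z)\subset[0,n]}\EE\Big[\big(x-(\Delta_e)_+\big)_+-(x-c|e|)_+\Big]^2 .
\]
Each term is at most $x^2$. If $|e|\ge x/c$, it is at most $x^2Q_{|e|}(x)$, by \eqref{Delta}. So \eqref{LT2} gives $\psi(x)\le Kx^2x_*/c$ for $x\le x_*$. We claim that
\begin{equation}\label{psi}
\psi(x)=o(x^3/c)\qquad\text{uniformly for }x_*\le x\le B .
\end{equation}
Given this, $p\,\EE\psi(v\wedge B)\le KL(B)x_*/c+o(M(B)/c)=o(V(B)/c)$ by Lemma \ref{scales}, as required.

In the range of \eqref{psi} we have $c(x)\sim c$. The edges with $|e|<\eps x/c$ contribute at most $\eps x^3/c$, and those with $|e|>3x/c$ contribute $o(x^3/c)$ by \eqref{LT2}. It remains to show, for fixed $\eps>0$, that
\[
\Delta_e\wedge x=(c|e|)\wedge x+o_P(x)\qquad\text{uniformly for }\eps x/c\le|e|\le3x/c .
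\]
Here $|e|\to\infty$ and $u_{|e|}\sim c|e|$, so the lower bound follows from \eqref{Delta} and \eqref{lowerP}. For the upper bound let $r=\lceil|e|^{1/2}\rceil$. Cutting an optimal path at $y-r$ and $z+r$ gives
\[
W^{(e)}\le W^B_{0,n}\le W^B_{0,y-r}+W_{y-r,z+r}+W^B_{z+r,n}+\Theta_{y-r}+\Theta_{z+r}.
\]
An optimal path in $[0,y-r]$ can be continued to $y$ with probability at least $1-q^{r-1}$, and then $A_y\ge W^B_{0,y-r}$. The same holds on the right of $z$. Hence, with probability tending to $1$,
\[
\Delta_e\le W_{y-r,z+r}+\Theta_{y-r}+\Theta_{z+r}.
\]
The right side is $c|e|+o_P(x)$, by \eqref{LLNW} and \eqref{straddle}.
\end{proof}

Next we identify the centring and make the approximation uniform in time. We need to exclude heavy edges that are efficient only because the paths beneath them are unusually light. For $\delta\in(0,1]$, let $\cE_\delta$ be the event that some $e\subset[0,n]$ satisfies
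\[
|e|\ge2\delta B/c,\qquad\xi_e>\delta B,\qquad w^-_e\le c|e|/2 .
\]
If $B$ is admissible, then \eqref{LT1} and the inequality $x^3T(x)\le3M(x)$ give
\[
\PP(\cE_\delta)\le nT(\delta B)\,o(B/c)=o(\rho_n(B))=o(1).
\]
Outside $\cE_\delta$ the following holds, both for $B'=B$ and for $B'=\infty$:
\begin{equation}\label{steep}
\text{if }e\subset[0,n]\text{ is $B'$-efficient and }\xi_e^{B'}>\delta B,\text{ then }\xi^{B'}_e>c|e|/2 .
\end{equation}
Define
\[
Z^B_k=\sum_{j\ge1}(\xi^B_{k-j,k}-cj)_+,\qquad Z_k=Z^\infty_k,\qquad\Sigma_k=\sum_{i=1}^k(Z^B_i-\EE Z^B_i).
\]
For each $n$ the $Z^B_k$ are i.i.d., and $Z_k$ is a.s.\ finite because $\EE v<\infty$.

\begin{proposition}\label{uniform}
If $B$ is admissible, then $\max_{0\le k\le n}|W^B_{0,k}-kC_B-\Sigma_k|=o_P(B)$.
\end{proposition}

\begin{proof}
All estimates are uniform in $k\le n$. Cutting a long optimal path at the multiples of $k$ shows that $kC_B\le\EE W^B_{0,k}+\EE\Theta_0$. For a bound in the other direction, use \eqref{super} with $r=r_n$. We have $\EE W^B_{0,k}\le nB$ and $nq^{r_n}\to0$, while $r_nC_B=o(B)$ by \eqref{LLNW} and Lemma \ref{scales}. Hence
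\begin{equation}\label{mean}
\EE W^B_{0,k}=kC_B+o(B).
\end{equation}
Let $\cF_k$ be generated by the $\xi_e$ with $e\subset[0,k]$. Joining optimal paths in $[0,k]$ and $[k+r_n,n]$ when possible, we get
\[
\EE[W^B_{0,n}\mid\cF_k]\ge W^B_{0,k}+(1-q^{r_n-1})\,\EE W^B_{k+r_n,n}.
\]
Conversely, $W^B_{0,n}-W^B_{0,k}-W^B_{k,n}$ is at most the truncated weight of the edge of an optimal path that straddles $k$, if there is one. By \eqref{steep}, this weight can exceed $\delta B$ only if $\cE_\delta$ occurs, or some edge of length at most $2B/c$ straddling $k$ has $\xi_e>\delta B$. The latter event is independent of $\cF_k$, and has probability at most $(2B/c)^2T(\delta B)=o(1)$ by \eqref{small}. So
\[
\EE[W^B_{0,n}\mid\cF_k]\le W^B_{0,k}+\EE W^B_{k,n}+\delta B+o(B)+B\,\PP(\cE_\delta\mid\cF_k).
\]
By Doob's inequality, $\max_k\PP(\cE_\delta\mid\cF_k)\to0$ in probability. Also $\EE[S_n\mid\cF_k]-\EE S_n=S_k-\EE S_k$. Since $\delta$ is arbitrary, these facts and \eqref{mean} show that $f=W^B_{0,n}-S_n$ satisfies
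\[
\max_{k\le n}\Big|\big(\EE[f\mid\cF_k]-\EE f\big)-(W^B_{0,k}-kC_B)+(S_k-\EE S_k)\Big|=o_P(B).
\]
By Proposition \ref{ES} and Doob's inequality, $\max_k|\EE[f\mid\cF_k]-\EE f|=o_P(B)$.

Finally, $\sum_{i\le k}Z^B_i-S_k$ lies between $0$ and the sum of $(\xi^B_e-c|e|)_+$ over the edges straddling $0$. This sum has mean at most $\sum_jj\,\EE(\xi^B-cj)_+\le3M(B)/c^2=o(B)$, by \eqref{small}.
\end{proof}

To remove the truncation, let $\cN_B$ be the event that no edge with right endpoint in $[1,n]$ has $\xi_e>\max(B,c|e|/2)$. The expected number of such edges is at most $2N_n(BT(B)+H(B))\le6\rho_n(B)$. So for large $n$
\begin{equation}\label{N1}
\PP(\cN_B^c)\le6\rho_n(B),\qquad\PP(\cN_B)\ge e^{-12\rho_n(B)} .
\end{equation}
By \eqref{steep},
\begin{equation}\label{N2}
\text{on }\cN_B\setminus\cE_1,\qquad W_{0,k}=W^B_{0,k}\ \text{ and }\ Z_k=Z^B_k\ \text{ for }1\le k\le n .
\end{equation}
Call an admissible sequence $b=b_n$ \emph{tight} if $\lim_{J\to\infty}\limsup_n\rho_n(Jb_n)=0$.

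\begin{proposition}\label{compare}
Let $b$ be tight. Then
\begin{equation}\label{linear}
\max_{0\le k\le n}\Big|W_{0,k}-kC_b-\sum_{i=1}^k(Z_i-\EE Z^b_i)\Big|=o_P(b),
\end{equation}
and for every $J\ge1$,
\begin{equation}\label{shift}
n(C_{Jb}-C_b)=n(\EE Z_1^{Jb}-\EE Z_1^b)+o(b).
\end{equation}
For each real $\lambda$, the characteristic function of $b^{-1}\sum_{i\le n}(Z_i-\EE Z^b_i)$ at $\lambda$ is $\exp(\Psi_n(\lambda)+o(1))$, where
\[
\Psi_n(\lambda)=N_n\int_0^\infty\Big(e^{i\lambda y/b}-1-\frac{i\lambda y}b\one_{\{y\le b\}}\Big)T(y)\,dy .
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{uniform} with $B=b$ and with $B=Jb$. By \eqref{N1} and \eqref{N2}, there is an event of probability bounded away from $0$ on which $W^b_{0,n}=W^{Jb}_{0,n}$ and $Z^b_i=Z^{Jb}_i$ for $1\le i\le n$. This forces the deterministic relation \eqref{shift}. Now use Proposition \ref{uniform}, \eqref{N1} and \eqref{N2} with $B=Jb$, together with \eqref{shift}. They show that the left side of \eqref{linear} exceeds $\eps b$ with probability at most $6\rho_n(Jb)+o(1)$. Letting $J\to\infty$ proves \eqref{linear}.

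Let $\tau=\lambda/b$ and $\varphi_j=\EE\exp(i\tau(\xi-cj)_+)$. Then $|\varphi_j-1|\le|\tau|H(cj)$, and $H(x)=O(x^{-2/3})$ by \eqref{small}. So $n\sum_j|\varphi_j-1|^2=O(n/b^2)=o(1)$, and we may replace $\log\varphi_j$ by $\varphi_j-1$. The exponent of the characteristic function is therefore $np\,\EE\sum_{j\ge1}g_v(cj)+o(1)$, where
\[
g_x(y)=e^{i\tau(x-y)_+}-1-i\tau\big((x\wedge b)-y\big)_+ .
\]
The sum $\sum_{j\ge1}g_x(cj)$ differs from $c^{-1}\int_0^\infty g_x$ by at most the total variation of $g_x$ on $[0,\infty)$. This variation is at most $\tau^2x^2$ if $x\le b$, and at most $2|\tau|x$ otherwise. Since $p\,\EE[v(v\wedge b)]=L(b)+bH(b)=O(c^2)$, the total error is $O(nc^2/b^2)=o(1)$. Lastly,
\[
\int_0^\infty g_x(y)\,dy=\int_0^x\big(e^{i\tau y}-1-i\tau y\one_{\{y\le b\}}\big)\,dy .
\]
Putting $x=v$ and taking expectations gives $\Psi_n$.
\end{proof}

We end this subsection by returning to fixed endpoints. Take $B=\infty$ in the definitions of $Y_z$ and $Y'_z$, and write $r=r_n$. Delete from an optimal path in $[0,k-r]$ the edges that start in $[0,r)$, and connect the rest to $0$ and $k$. This shows that on $\cG_n$, for $r\le k\le n$,
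\begin{equation}\label{wW}
W_{0,k-r}-\sum_{0\le z<r}Y'_z\ \le\ w_{0,k}\ \le\ W_{0,k}\ \le\ W_{0,k-r}+\sum_{k-r<z\le k}Y_z .
\end{equation}
By \eqref{LT3}, $\EE Y_z^{1/2}\le\EE[v^{1/2}\sum_kQ_k(v)]<\infty$, and the same holds for $Y'_z$. So each sum in \eqref{wW} is $O_P(r^2)$. By Lemma \ref{scales}(iii), for any admissible sequence $B$,
\begin{equation}\label{wW2}
w_{0,[nt]}=W_{0,[nt]}+o_P(B)\qquad\text{for each }t\in[0,1].
\end{equation}

\subsection{Proofs of the Gaussian and stable limit theorems}

\begin{proof}[Proof of Theorems \ref{finite} and \ref{critical}]
In all cases \eqref{S} holds and $\EE[v^3]=\infty$. Write $b=b_n$.

Suppose first that the tail is regularly varying with index $s\in[2,3)$, so that $N_nbT(b)\to1$. By Karamata's theorem,
\[
\rho_n(Jb)\to\Big(\frac1{3-s}+\frac1{s-1}\Big)J^{1-s},
\]
so $b$ is tight. Potter's bounds and Karamata's theorem give
\[
\Psi_n(\lambda)\to\int_0^\infty(e^{i\lambda y}-1-i\lambda y\one_{\{y\le1\}})\,y^{-s}\,dy .
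\]
Suppose instead that $M$ is slowly varying. Since $M(x)-M(x/2)\ge\frac7{24}x^3T(x)$, we have $x^3T(x)=o(M(x))$. Karamata's theorem then gives
\begin{equation}\label{gauss}
x^2H(x)\le x\int_x^\infty yT(y)\,dy=o(M(x)).
\end{equation}
Thus $N_nH(\delta b)\to0$ and $N_nM(\delta b)/b^2\to1$ for every $\delta>0$. It follows that $b$ is tight and that $\Psi_n(\lambda)\to-\lambda^2/2$.

If the row sums of an array with i.i.d.\ entries in each row converge to $X(1)$ for a L\'evy process $X$, then the partial-sum processes converge to $X$ in the $J_1$ topology \cite[Theorem 16.14]{Kal}. With Proposition \ref{compare} and \eqref{wW2}, this gives convergence in the sense of $\Rightarrow$ with centring $C_bnt$, and proves Theorem \ref{critical}. When the limit is continuous, the first two inequalities in \eqref{wW} transfer the functional convergence to the positive part of $w_{0,[nt]}$.

It remains to replace $C_b$ by $C$ in Theorem \ref{finite}. We have $\EE Z^B_1=\int_0^B\lfloor y/C\rfloor T(y)\,dy$ and $nH(b)=O(1)$. So \eqref{shift} becomes
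\[
n(C_{Jb}-C_b)=N_n\int_b^{Jb}yT(y)\,dy+o(b).
\]
Also, $W_{0,m}-W^B_{0,m}$ is at most the sum of $(\xi_e-B)_+$ over the $\infty$-efficient edges in $[0,m]$. Letting $m\to\infty$ and using Fatou's lemma and \eqref{LT2}, we obtain for large $B$
\[
0\le C-C_B\le p\,\EE\Big[(v-B)_+\sum_kQ_k(v)\Big]\le K\int_B^\infty yT(y)\,dy .
\]
In case (i), \eqref{gauss} now gives $n(C-C_b)=o(b)$. In case (ii), take $B=Jb$, let $n\to\infty$ and then $J\to\infty$. We find that $n(C-C_b)/b\to\int_1^\infty y^{1-s}\,dy$, which turns the limit of $\Psi_n$ into the stated exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (sufficiency)]
In view of (F2), (F3) and Theorems \ref{finite} and \ref{critical}, we only have to check that the limit in (F2) is non-degenerate. We recall its description from \cite{FMS}. For a certain $c_*\in(0,\EE v)$, a vertex $x$ is a renewal point if
\begin{itemize}
\item[(R1)] $w_{x-l,x}\ge c_*l$ for all $l\ge1$;
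\item[(R2)] $w_{x,x+l}\ge c_*l$ for all $l\ge1$;
\item[(R3)] $\xi_e<c_*|e|$ for every edge $e$ straddling $x$.
\end{itemize}
Each of these events has positive probability. Let $\Gamma_0<\Gamma_1$ be the first two non-negative renewal points. The limiting variance is a positive multiple of the variance of the centred variable $w_{\Gamma_0,\Gamma_1}-C(\Gamma_1-\Gamma_0)$.

Suppose that this variable vanishes a.s. Consider the event that (R1) holds at $0$, (R2) holds at $1$, and (R3) holds at both. It is independent of $\xi_{0,1}$, and has positive probability by independence and Harris's inequality. If also $\xi_{0,1}\ge c_*$, then $\Gamma_0=0$ and $\Gamma_1=1$. So $v=C$ a.s.\ on $\{v\ge c_*\}$, and hence $v\le C$ a.s. Since $v$ is not constant, $\PP(v<C-\delta)>0$ for some $\delta\in(0,C/2)$. Spread the weight of each edge of a path evenly over the unit intervals it covers. Then $[i,i+1]$ receives at most $C$, and at most $C-\delta$ if $v_{i,i+1}<C-\delta$. Thus $\limsup w_{0,n}/n<C$, contradicting (F1).
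\end{proof}

\subsection{Necessity of the conditions under \eqref{S}}\label{necS}

The next lemma shows that the fluctuations are never smaller than an admissible scale. It needs no regularity beyond \eqref{S}.

\begin{lemma}\label{spread}
Let $\EE[v^3]=\infty$ and let $B$ be admissible. There is no subsequence along which $w_{0,n}=a_n+o_P(B)$ for deterministic $a_n$.
\end{lemma}

\begin{proof}
By \eqref{wW2} we may work with $W_{0,n}$. Given a subsequence, we find a further subsequence and $\delta>0$ such that the events
\[
\{W_{0,n}\le nC_B+\delta B\}\qquad\text{and}\qquad\{W_{0,n}\ge nC_B+2\delta B\}
\]
both have probability bounded away from $0$. For $x\ge0$ we have $|\sum_j(x-cj)_+^2-x^3/(3c)|\le x^2$. Also $\sum_jH(cj)^2\le K$. Hence
\begin{equation}\label{varSigma}
\var\Sigma_n=N_nM(B)+O(nc^2)=N_nM(B)+o(B^2)\le(\rho_n(B)+o(1))B^2 .
\end{equation}
By Cantelli's inequality, $\PP(\Sigma_n\le\delta B/2)$ is bounded below for every $\delta>0$. This event and $\cN_B$ are decreasing in the $\xi_e$. By Harris's inequality and \eqref{N1}, the probability of their intersection is bounded below. Proposition \ref{uniform} and \eqref{N2} now deal with the first event, for every $\delta>0$.

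For the second event, pass to a subsequence along which $N_nM(B)/B^2\to\sigma^2$. Suppose that $\sigma^2>0$. The variable $\Sigma_n/B$ is a sum of independent centred terms bounded by $1$, one for each edge, so its fourth moment is bounded. The H\"older and Paley--Zygmund inequalities give $\PP(\Sigma_n\ge3\delta B)\ge\delta$ for some $\delta>0$. Since $W_{0,n}\ge W^B_{0,n}$, Proposition \ref{uniform} completes this case.

Suppose that $\sigma^2=0$. Then $N_nH(B)=\rho_n(B)-o(1)$ is bounded below, while $N_nH(u_n)\to0$ by \eqref{small}. The expected number of edges $e=(y,z)\subset[0,n]$ with $\xi_e>B/2+2c|e|$ is, for large $n$, at least
\[
\frac n2\sum_{1\le j\le n/2}T(B/2+2cj)\ge\frac{N_n}4\big(H(B)-H(u_n)\big).
\]
By independence, such an edge exists with probability bounded below. Proposition \ref{uniform} and Kolmogorov's inequality give $W^B_{0,k}=kC_B+o_P(B)$ uniformly in $k\le n$. By reflection the same holds for $W^B_{n-k,n}$. Also $C_B\le2c$ for large $n$. So if the edge exists and $\cG_n$ occurs, then
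\[
W_{0,n}\ge W^B_{0,y-r_n}+\xi_e+W^B_{z+r_n,n}\ge nC_B+B/2-o_P(B),
\]
and we may take $\delta=1/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (necessity, under \eqref{S})]
Suppose that $(w_{0,n}-a_n)/b_n$ converges to a non-degenerate $X$. If $\EE[v^3]<\infty$ then (a) holds, so assume $\EE[v^3]=\infty$.

We first show that $b$ is tight. For $\eta>0$, define $B_n(\eta)$ by $\rho_n(B_n(\eta))=\eta$. Lemma \ref{spread} implies that $B_n(\eta)=O(b_n)$ for every $\eta$. Therefore $\lim_J\limsup_n\rho_n(Jb_n)=0$. On the other hand, for $B=B_n(\eta)$, Proposition \ref{uniform}, \eqref{N1}, \eqref{N2} and \eqref{varSigma} give
\[
\PP(|w_{0,n}-nC_B|>2B)\le7\eta+o(1).
\]
If $B_n(\eta)=o(b_n)$ along a subsequence, then $X$ has an atom of mass at least $1-7\eta$. This is impossible for small $\eta$. So $b_n$ has the same order as $B_n(\eta)$ for some $\eta$, and $b$ is admissible and tight.

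Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ with density $T/H(0)$ on $(0,\infty)$ and characteristic function $\chi$. Put $m_n=\lfloor H(0)N_n\rfloor$. We have
\[
H(0)\,|\chi(\lambda/b)-1|\le|\lambda|L(b)/b+2H(b)=O(c^2/b),
\]
and $N_nc^4/b^2\to0$ by Lemma \ref{scales}. Hence $\chi(\lambda/b)^{m_n}=\exp(\Psi_n(\lambda)+i\lambda d_n+o(1))$ for some real numbers $d_n$. By Proposition \ref{compare} and \eqref{wW2}, there are $a'_n$ such that
\[
(\zeta_1+\dots+\zeta_{m_n}-a'_n)/b_n\to X\qquad\text{in distribution.}
\]
The differences $m_{n+1}-m_n$ are bounded above, and $m_n,b_n\to\infty$. So the convergence extends from $(m_n)$ to all integers, and $\zeta_1$ lies in the domain of attraction of a non-degenerate law.

By the classical description of these domains \cite[Section XVII.5]{Fel}, either the truncated second moment of $\zeta_1$ is slowly varying, or its tail is regularly varying with index $\alpha\in(0,2)$. In the first case $M$ is slowly varying, which is (a). In the second case, the monotone density theorem applied to $H$ shows that the tail of $v$ is regularly varying with index $s=\alpha+1<3$. Condition \eqref{S} forces $s\ge2$, which is (b).
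\end{proof}

\section{Proofs for the model with $L$ not slowly varying}

Now suppose that \eqref{S} fails. By \eqref{theta}, there are sequences $x_k\to\infty$ with $\liminf\theta(x_k)>0$; call such sequences \emph{heavy}. The approximation by sums is no longer available. Instead we read off the tail of $v$ from passage times over intervals so short that a weight of order $x_k$ is rare.

Given a heavy sequence, put
\[
n_k=x_k/\sqrt{L(x_k)},\qquad\phi_k(y)=n_k^2\,T(yx_k),\qquad m_k(t)=\lfloor tn_k\rfloor,
\]
where $t$ ranges over $\{1,\frac12,\frac13,\dots\}$. Then $n_k\to\infty$, because $L(x)=o(x^2)$. The function $\phi_k$ is non-increasing, with $\phi_k(1)=\theta(x_k)$ and $2\int_0^1y\phi_k(y)\,dy=1$. In particular $\phi_k(y)\le\max(1,y^{-2})$. By a diagonal argument we may pass to a subsequence along which
\begin{itemize}
\item $\phi_k$ converges to a finite non-increasing function $\phi$ on $(0,\infty)$, at its continuity points;
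\item for each $t$, the variables $(w_{0,m_k(t)})_+/x_k$ converge in distribution in $[0,\infty]$ to some $\Lambda_t$.
\end{itemize}
Note that $\phi>0$ on $(0,1)$ and that $\int_0^1y\phi(y)\,dy<\infty$.

\begin{lemma}\label{short}
If $y$ is a continuity point of $\phi$, then $\PP(\Lambda_t>y)\ge1-e^{-t^2\phi(y)/2}$, and
\[
t^{-2}\,\PP(\Lambda_t>y)\to\phi(y)/2\qquad\text{as }t\to0 .
\]
\end{lemma}

\begin{proof}
Write $m=m_k(t)$. On $\cG_m$, any present edge in $[r_m,m-r_m]$ lies on a path from $0$ to $m$. One of these edges is heavier than $yx_k$ with probability tending to $1-e^{-t^2\phi(y)/2}$. Applying this at continuity points decreasing to $y$ gives the lower bound.

For the upper bound, fix $\eps\in(0,1)$ and let $B=\eps x_k/4$. The probability that some edge in $[0,m]$ has $\xi_e>yx_k$ is at most $t^2\phi(y)/2+o(1)$. The probability that two edges have $\xi_e>B$ is at most $K_\eps t^4$. If neither happens, then $w_{0,m}\le yx_k+W^B_{0,m}$. With $a=2B/m$ we have
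\[
W^B_{0,m}\le2B+\Xi,\qquad\Xi=\sum_{e\subset[0,m]}(\xi^B_e-a|e|)_+,\qquad\EE\Xi\le\frac{mL(B)}{2a}\le\frac{t^2x_k}\eps .
\]
The terms of $\Xi$ are independent and lie in $[0,B]$. For small $t$, Chernoff's bound gives $\PP(\Xi\ge2B)\le(e\,\EE\Xi/2B)^2\le K_\eps t^4$. Therefore $\PP(\Lambda_t>y+\eps)\le t^2\phi(y)/2+K_\eps t^4$. Applying this at continuity points just below $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LLN} (necessity)]
If $w_{0,n}/a_n\to1$ in probability, then each $\Lambda_t$ is a constant in $[0,\infty]$. But Lemma \ref{short}, with $y<1$, shows that $\Lambda_t$ is not constant when $t$ is small.
\end{proof}

We shall use the following form of the characterization of regular variation \cite[Section VIII.8, Lemma 3]{Fel}. Let $U$ be monotone, $\lambda_{j+1}/\lambda_j\to1$ and $z_j\to\infty$. Suppose that $\lambda_jU(z_jy)$ converges for a dense set of $y>0$, and that the limit is finite and positive on some interval. Then $U$ is regularly varying, and the limit is a constant times the corresponding power of $y$.

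\begin{proof}[Proof of Theorem \ref{main} (necessity, when \eqref{S} fails)]
Suppose that $(w_{0,n}-a_n)/b_n$ converges to a non-degenerate $X$. We show that (c) holds.

\smallskip\noindent\textbf{Regular variation along heavy sequences.}
Take a heavy sequence and a subsequence as above. We may also assume that, for each $t$,
\[
a_{m_k(t)}/x_k\to\alpha_t\in[-\infty,\infty],\qquad b_{m_k(t)}/x_k\to\beta_t\in[0,\infty].
\]
By Lemma \ref{short}, $\Lambda_t\to0$ in probability as $t\to0$, and $\Lambda_t$ is not constant for small $t$. If $\beta_t=\infty$, then $X$ has an atom of mass at least $\PP(\Lambda_t<1)$, which is impossible for small $t$. So for small $t$ we have $\beta_t<\infty$. As $\Lambda_t$ is not constant, it follows that $\alpha_t$ is finite, that $\beta_t>0$, and that $\Lambda_t$ has the law of $\alpha_t+\beta_tX$. Since $X$ is non-degenerate and $\Lambda_t\to0$, both $\alpha_t$ and $\beta_t$ tend to $0$. Lemma \ref{short} and monotonicity now give
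\[
t^{-2}\,\PP(X>y/\beta_t)\to\phi(y)/2
\]
at the continuity points of $\phi$.

By the result quoted above, the tail of $X$ is regularly varying with some index $s\ge0$, and $\phi(y)=\phi(1)y^{-s}$. We have $s<2$ because $\int_0^1y\phi(y)\,dy<\infty$. We have $s>0$ because $\Lambda_t$ is a.s.\ finite, so that $\phi(y)\to0$ as $y\to\infty$ by the lower bound in Lemma \ref{short}. The index $s$ depends only on $X$, and not on the sequence or subsequence. Hence
\begin{equation}\label{along}
T(yx_k)/T(x_k)\to y^{-s}\qquad\text{for every heavy sequence }(x_k).
\end{equation}
By monotonicity, the convergence is locally uniform in $y>0$.

\smallskip\noindent\textbf{A geometric heavy sequence.}
Let $\kappa=2^{2-s}>1$ and $\theta^*=(2-s)/2$. We have
\[
\frac{L(2x)}{L(x)}=1+2\theta(x)\int_1^2y\,\frac{T(yx)}{T(x)}\,dy .
\]
So by \eqref{along}, along every heavy sequence,
\[
\theta(2x_k)=\Phi(\theta(x_k))+o(1),\qquad\text{where }\ \Phi(a)=\frac{\kappa a}{1+(\kappa-1)a/\theta^*}.
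\]
The function $\Phi$ is increasing, and $\Phi(a)>a$ for $0<a<\theta^*$. Fix $\theta_0$ with $0<\theta_0<\min(\theta^*,\limsup_{x\to\infty}\theta(x))$. For all large $x$, the inequality $\theta(x)\ge\theta_0$ implies $\theta(2x)\ge\theta_0$, since a sequence of counterexamples would be heavy. Therefore $(2^jx_0)_{j\ge0}$ is heavy for some $x_0$. Every large $x$ equals $y2^jx_0$ with $y\in[1,2)$. The local uniformity in \eqref{along} then shows that $T(\lambda x)/T(x)\to\lambda^{-s}$ as $x\to\infty$, for every $\lambda>0$. This is (c).

\smallskip
Together with Section \ref{necS}, this proves the equivalence in Theorem \ref{main}. By the convergence of types theorem, the limit is unique up to an affine map, and $b_n$ is asymptotically unique up to a constant factor. If $\EE[v^3]=\infty$, then $b_n/\sqrt n\to\infty$, by Lemma \ref{scales}(iii) in cases (a) and (b) and by (F3) in case (c). With (F2), this proves the last assertion of the theorem.
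\end{proof}

\end{document}
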